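\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{\bf Graphs of large diameter at every edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the upper tail of the diameter of $G(n,p)$ for every $p=p(n)$. Put $c=-n\log(1-p)$ and $\delta=d/n$. As soon as $d$ has larger order than the typical diameter, the probability of diameter at least $d$ is $\exp(-(1+o(1))nI)$, where
$$
I=\min_{\delta\le\sigma\le1}\Big\{c\Big(\sigma-\frac{\sigma^2}2\Big)-\sigma\log c+(1-\sigma)\log(1-\sigma)+\delta+(\sigma-\delta)\log\Big(1-\frac\delta\sigma\Big)\Big\}.
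$$
This proves the large deviation principle predicted by Hartmann and M\'ezard. In the critical window it gives the sharp constant $2/3$ in the tail bound of Nachmias and Peres. For fixed $c$ and $\delta$ the typical graph of diameter at least $d$ consists of a snakelike tree and an ordinary random graph. For every $c>1$ the giant component of the second part disappears discontinuously at a single value of $\delta$. We also find, up to a factor $e^{o(n)}$, the number of connected graphs with $n$ vertices, $m$ edges and diameter $d$ when $m-n$, $d$ and $n-d$ are of order $n$.
\end{abstract}

\section{Introduction, notations}

Our graphs are labeled, and the diameter of a graph is the largest distance between two vertices of the same component. Extending work of Tomescu~\cite{T}, F\"uredi and Kim~\cite{FK} found the asymptotic number of $n$-vertex graphs of diameter $d\ge3$, except when $n-d$ has order $\log n$ (see also Fedoryaeva~\cite{Fe}). The typical graph turned out to be either a block plus a path, or a snake. Counting all graphs with equal weight amounts to studying $G(n,1/2)$. Here we ask, for every $p$, how many of the graphs $G(n,p)$ have large diameter and what they look like. We also count the class $\mathcal G(n,m,d)$ of connected graphs on $[n]$ with $m$ edges and diameter $d$. Our asymptotics, unlike those of~\cite{FK}, are on the logarithmic scale.

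Throughout, $0<p<1$, $1\le d<n$, and
$$
q:=1-p=:e^{-\beta},\qquad c:=\beta n,\qquad \delta:=d/n .
$$
So $c\ge np$, and $c\sim np$ if $p\to0$. Let
$$
D:=1+\gamma^{-1}\log(2n\gamma^3),\qquad\text{where }\gamma:=n^{-1/3}+|\log c|.
$$
This is the typical order of $1+\diam G(n,p)$, see \cite{B,L,NP,RW,DKLP}. The ball of radius $k$ around $v$ is $B(v,k)$, the eccentricity of $v$ is the largest finite distance from $v$, and $n_{(k)}=n(n-1)\cdots(n-k+1)$. We write $a\asymp b$ for $a=\Theta(b)$, and $\omega(a)$ for a quantity whose ratio to $a$ tends to $+\infty$. Put
$$
g(x):=x-1-\log x,\qquad \Gamma(N,m):=\sum_{j=0}^{m-1}g\big(\beta(N-j)\big).
$$
For $x>0$ define $x_*\in(0,1]$ by $g(x_*)=g(x)$. For $x>1$ we have $x-1>1-x_*$, and
$$
x_*'=-\frac{x_*(x-1)}{x(1-x_*)},\qquad (\log|x_*'|)'=\frac1{x(x-1)}-\frac{x-1}{x(1-x_*)^2}<0 .
$$
Since $x_*'\to-1$ as $x\downarrow1$, it follows that
\begin{equation}\label{dual}
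x_*\text{ is convex on }(1,\infty),\text{ and }-1<x_*'<0\text{ there.}
\end{equation}
For $\sigma\ge\delta$ let
\begin{equation}\label{K}
K(\sigma,\delta):=\delta+(\sigma-\delta)\log(1-\delta/\sigma)=-\delta\log t-\sigma g(t),\qquad t=1-\delta/\sigma,
\end{equation}
with $K(\delta,\delta)=\delta$. Expanding the logarithm gives $\delta^2/(2\sigma)\le K\le\delta^2/\sigma$. The function in the abstract is
$$
I=I(c,\delta):=\min_{\delta\le\sigma\le1}J(\sigma),\qquad J(\sigma):=\int_0^\sigma g\big(c(1-x)\big)\,dx+K(\sigma,\delta).
$$
We have
\begin{equation}\label{der}
\partial_\sigma J=g\big(c(1-\sigma)\big)-g(1-\delta/\sigma),\qquad \partial_\delta J=-\log(1-\delta/\sigma).
\end{equation}

\section{Two constructions with large diameter}\label{constr}

There are $kS^{S-k-1}$ forests on $[S]$ rooted at $k$ given vertices. So the number of trees on $[S]$ with a marked directed path of $k$ vertices is
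\begin{equation}\label{trees}
S_{(k)}\,k\,S^{S-k-1}.
\end{equation}

\begin{exam}{\bf A snake beside a random graph.}\quad
For $d<S\le n$ the random graph $H(S,d)$ is made as follows. Take the path $1,2,\dots,d+1$. Join each other vertex of $[S]$ to an independent uniform element of $[S]$, discarding loops and repeated edges. Put an independent $G(n-S,p)$ on the remaining vertices. With probability $(d+1)/S$ the graph on $[S]$ is a tree, and then it is uniform among the trees containing the path.
\end{exam}

Counting graphs of this kind, we show that $d/D\to\infty$ implies
\begin{equation}\label{lower}
\PP(\diam G(n,p)\ge d)\ge e^{-(1+o(1))nI}.
\end{equation}
Here and in the upper bound we may pass to subsequences. So we assume that $c$, $\delta$ and the other parameters have limits in $[0,\infty]$. Implicit constants may depend on these limits.

We always have $J(\delta)-\delta\le I\le J(\delta)$, hence
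\begin{equation}\label{extreme}
I=c(\delta-\delta^2/2)-\delta\log c+O(\delta).
\end{equation}
The component of vertex 1 is a path of length $d$ starting at 1 with probability
$$
(n-1)_{(d)}\,p^dq^{\binom d2+(d+1)(n-d-1)}.
$$
As $(n-1)_{(d)}\ge((n-1)/e)^d$, this gives \eqref{lower} when $c\to0$ or $c\to\infty$.

Now let $0<\lim c<\infty$. The relevant scales are
$$
\eps:=\max\big\{\sqrt\delta,\ \min(1,|c-1|)\big\},\qquad \Lambda:=\eps^3n .
$$
They satisfy
\begin{equation}\label{scales}
\Lambda\to\infty,\qquad \log\Lambda=o(\eps d),\qquad \eps d\le\Lambda .
\end{equation}
Indeed, bounded $\Lambda$ would give $d\le\eps^2n=O(n^{1/3})=O(D)$. If $\eps=\sqrt\delta$ then $\eps d=\Lambda$, and otherwise $D\asymp\eps^{-1}\log\Lambda$. Next, $J(\sigma)\asymp\sigma(c-1)^2+\sigma^3+\delta^2/\sigma$. So for any minimizer $\sigma$,
\begin{equation}\label{order}
nI\asymp\eps d,\qquad \sigma n\asymp d/\eps .
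\end{equation}
Thus factors $\Lambda^{O(1)}$ are harmless. Factors $1/\eps$ are not, since $\Lambda$ may grow arbitrarily slowly.

By Stirling's formula the expected number of tree components of order $S$ is
\begin{equation}\label{comp}
\binom nSS^{S-2}p^{S-1}q^{S(n-S)+\binom S2-S+1}\asymp nS^{-5/2}e^{-\Gamma(n,S)}.
\end{equation}
Divide \eqref{trees} by $S^S$ and sum over $k>d$. The sum telescopes, so two random vertices of a random tree are at distance at least $d$ with probability $S_{(d+1)}/S^{d+1}$ (cf.~\cite{MM}).

Let $X$ count the tree components of diameter at least $d$ whose order $S\in(d,n]$ satisfies $|S-\sigma n|\le\eps^{-2}$. There are $\Theta(\eps^{-2})$ such orders, all $O(\Lambda\eps^{-2})$, and for each
$$
\Gamma(n,S)-\log\big(S_{(d+1)}/S^{d+1}\big)=nJ(S/n)+O(\log\Lambda)=nI+O(\log\Lambda).
$$
To see this, compare the sums with integrals and use \eqref{der}. If $\eps\to0$, then $\partial_\sigma J=O(\eps^2)$ in this range and the errors are $O(1)$. Otherwise they are $O(\log n)=O(\log\Lambda)$. Hence $\EE X\ge\Lambda^{-O(1)}e^{-nI}$.

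Given one counted component, the rest of the graph is a $G(n-S,p)$. Each vertex of another counted component has eccentricity at least $d/2$. For a given vertex this has probability $O(\eps)$, by Lemma~\ref{surv} below. So $\EE X(X-1)=O(\eps^2n/d)\,\EE X=O(\Lambda)\,\EE X$, and $\PP(X>0)\ge(\EE X)^2/\EE X^2$ gives \eqref{lower}.

\medskip
For the second construction let $0<t<1$, define $\lambda>1$ by $\lambda_*=t$, and put
$$
\Psi_t(n,k,d):=\Big(\frac{e^t}{t}\Big)^n\,t^d\,\Big(\frac{2k}{e(\lambda-t)(\lambda+t-2)}\Big)^k .
$$
Differentiation gives $\partial_t\log\Psi_t=\frac{1-t}t\big(\frac d{1-t}+\frac{2k}{\lambda+t-2}-n\big)$. The last factor increases with $t$, by \eqref{dual}. So for $k>0$ and $0\le d<n$ the minimum of $\Psi_t$ is attained at the unique root of
\begin{equation}\label{saddle}
\frac d{1-t}+\frac{2k}{\lambda+t-2}=n .
\end{equation}
By the theorem of Bender, Canfield and McKay~\cite{BCM}, the number of connected graphs with $b$ vertices and $b+k=xb$ edges is
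\begin{equation}\label{bcm}
\binom{\binom b2}{xb}\Big(\frac{2e^{-x}y^{1-x}}{\sqrt{1-y^2}}\Big)^be^{o(b)}=b!\,e^{o(b)}\min_t\Psi_t(b,k,0),
\end{equation}
uniformly for $x$ in a compact subset of $(1,\infty)$. Here $y=\tanh(xy)>0$, and the second form comes from substituting $t=x(1-y)$, $\lambda=x(1+y)$.

\begin{exam}{\bf A snake plus a block.}\quad
Suppose that $k,d,n-d\asymp n$. Take $t$ from \eqref{saddle}, and let $S=\lfloor d/(1-t)\rfloor$, $b=n-S$, $z=\lceil\sqrt n\rceil$. On some $S$ vertices put a path $v_0,\dots,v_d$ and a forest rooted at $v_z,\dots,v_{d-z}$. On the other $b$ vertices put a connected graph with $b+k$ edges, and join it to $v_z$ by one edge.

Now take a spanning forest rooted at the vertices of the path. Some residue class modulo $z$ contains the depths of at most $\sqrt n$ non-root vertices. For each of these, replace the edge to its parent by an edge to its root. All depths become at most $z$, so the resulting graph belongs to $\mathcal G(n,n+k,d)$.
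\end{exam}

Up to factors $e^{o(n)}$, there are $S!\,S^{S-d}/(S-d)!$, that is, $S!\,(e^t/t)^St^d$ snakes on a given set. By \eqref{saddle} and \eqref{bcm} there are $b!\,\Psi_t(b,k,0)$ blocks. There are only $e^{o(n)}$ ways to change $o(n/\log n)$ pairs, so each graph arises at most $e^{o(n)}$ times. Therefore
\begin{equation}\label{lower2}
|\mathcal G(n,n+k,d)|\ge n!\,\Psi_t(n,k,d)\,e^{o(n)} .
\end{equation}

\section{Results}

\begin{thm}\label{tail}
Let $0<p=p(n)<1$ be arbitrary. If $d<n$ and $d/D\to\infty$, then
$$
\log\PP(\diam G(n,p)\ge d)=-(1+o(1))\,nI(c,\delta).
$$
\end{thm}

\begin{thm}\label{struct}
For every $c>0$ there is a $\delta_c\in[0,1)$, positive if and only if $c>1$, with the following properties.

{\rm(a)} The function $I(c,\cdot)$ is strictly increasing. It is strictly concave on $(0,\delta_c)$ and strictly convex on $(\delta_c,1)$. On these intervals $J$ has a unique minimizer $\sigma$, and
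$$
c(1-\sigma)>1\ \text{ if }\delta<\delta_c,\qquad c(1-\sigma)<1\ \text{ if }\delta>\delta_c .
$$
For $c>1$ the derivative $\partial_\delta I$ jumps down at $\delta_c$, and neither one-sided limit of $c(1-\sigma)$ there equals $1$.

{\rm(b)} Suppose that $np\to c$ and $d/n\to\delta\in(0,1)\setminus\{\delta_c\}$. Let $G^*$ be $G(n,p)$ conditioned on having diameter at least $d$. Then $G^*$ and $H(\lceil\sigma n\rceil,d)$ can be coupled so that, with probability tending to $1$, they become isomorphic after $o(n)$ edges are added or deleted.
\end{thm}

Thus the snake coexists with a supercritical random graph below $\delta_c$. At $\delta_c$ the order of the snake jumps, and what is left is subcritical.

\begin{thm}\label{count}
If $k$, $d$ and $n-d$ are of order $n$, then
$$
|\mathcal G(n,n+k,d)|=n!\,\Big(\frac{e^t}{t}\Big)^nt^d\Big(\frac{2k}{e(\lambda-t)(\lambda+t-2)}\Big)^ke^{o(n)},
$$
where $0<t<1<\lambda$ are determined by $te^{-t}=\lambda e^{-\lambda}$ and \eqref{saddle}. The same formula holds for diameter at least $d$.
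\end{thm}

\begin{cor}\label{cor}
{\rm(i)} For fixed $c>0$, the sequence $n^{-1}\diam G(n,c/n)$ satisfies the large deviation principle on $[0,1]$ with speed $n$ and rate function $I(c,\cdot)$, extended by continuity.

{\rm(ii)} If $p=1/n+O(n^{-4/3})$, $A\to\infty$ and $A=o(n^{2/3})$, then
$$
\PP\big(\diam G(n,p)\ge An^{1/3}\big)=\exp\big(-(2/3+o(1))A^{3/2}\big).
$$
\end{cor}

Part (i) holds because $I(c,\cdot)$ is continuous and strictly increasing from $0$. In part (ii), \eqref{order} gives $\sigma\asymp\sqrt\delta$, and there $J(\sigma)\sim\sigma^3/6+\delta^2/(2\sigma)$, whose minimum is $\frac23\delta^{3/2}$.

Hartmann and M\'ezard~\cite{HM} predicted the existence of a rate function from simulations. For $c>1$ they observed its change from concave to convex, and graphs made of a line and a cluster. In the critical window Nachmias and Peres~\cite[Proposition 1.4]{NP} proved the upper bound $e^{-\Omega(A^{3/2})}$. Since $A$ may grow arbitrarily slowly in (ii), the constant $2/3$ also governs the tail of the limit law of Addario-Berry, Broutin and Goldschmidt~\cite{ABG}. The role of tree components for the typical subcritical diameter was found by \L uczak~\cite{L}, and the role of $c_*$ for the typical supercritical diameter is explained by Riordan and Wormald~\cite{RW}.

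\section{Lemmas for the upper bounds}

As in \cite{T,FK}, we work with distance layers. Start from a set of $n_0$ vertices of $G(N,p)$. Let $n_i$ be the number of vertices at distance $i$ from it, and let $b_i=n_0+\dots+n_i$. Given the past, $n_{i+1}$ has distribution ${\rm Bin}(N-b_i,1-q^{n_i})$. This is the Reed--Frost chain, and we denote its law by $\PP_N$. Unless stated otherwise, $N=n$ and $n_0=1$.

We also use Sellke's representation~\cite{Se}. Take $N-n_0$ independent positive integer variables $\zeta_v$ with $\PP(\zeta_v>m)=q^m$. By lack of memory, the chain can be realized as
\begin{equation}\label{clock}
b_{i+1}=n_0+Y(b_i),\qquad Y(m):=|\{v:\zeta_v\le m\}| .
\end{equation}
In this section $0<\lim c<\infty$ and $d/D\to\infty$. The first lemma is a standard branching process bound.

\begin{lem}\label{surv}
If $\beta(N-n_0)\le\mu$, then $\PP_N(n_k>0)\le2n_0/\sum_{j=0}^k\mu^{-j}$. For $\mu=e^{O(\eps)}$ this is $O(n_0/k)$ when $1\le k\le1/\eps$, and $O(n_0\eps\min(1,\mu)^k)$ when $k\ge1/\eps$.
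\end{lem}

\begin{proof}
A ${\rm Bin}(R,1-e^{-\beta a})$ variable is dominated by a Poisson variable of mean $\beta aR$. So the chain is dominated by $n_0$ Poisson$(\mu)$ branching processes. Their survival probabilities satisfy $y_0=1$ and $y_{k+1}=1-e^{-\mu y_k}$. Hence $1/y_{k+1}\ge1/(\mu y_k)+1/2$, and induction finishes the proof.
\end{proof}

The next identity allows us to move a stretch of layers into a graph of a different order.

\begin{lem}\label{shift}
Let $\mathbf n=(n_0,\dots,n_k)$ be positive integers, $m=n_0+\dots+n_{k-1}$ and $N\ge m+n_k$. The probability that the chain started from $n_0$ follows $\mathbf n$ satisfies
$$
\log\PP_N(\mathbf n)=W(\mathbf n)-\Gamma(N,m)-\sum_{j=0}^{n_0-1}\log\big(\beta(N-j)\big)+\sum_{j=m}^{m+n_k-1}\log\big(\beta(N-j)\big),
$$
where $W(\mathbf n)$ does not depend on $N$.
\end{lem}

\begin{proof}
The probability is $\prod_{i<k}\binom{N-b_i}{n_{i+1}}(1-q^{n_i})^{n_{i+1}}q^{n_i(N-b_{i+1})}$. As a function of $N$ it is proportional to $q^{mN}N_{(m+n_k)}/N_{(n_0)}$, while $e^{-\Gamma(N,m)}$ is proportional to $q^{mN}N_{(m)}$.
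\end{proof}

Put $h:=\lceil1/\eps\rceil$ and $d':=d-h$. Let $M:=n$ if $\lim\eps>0$, and let $M:=\lceil\eps n\min(\log\Lambda,\eps^{-1/2})\rceil$ if $\eps\to0$. Let $\mathcal E$ be the event that vertex 1 has eccentricity at least $d'$ and its component has at most $M$ vertices.

\begin{lem}\label{one}
$\PP(\diam G(n,p)\ge d)\le O(\Lambda^3/\eps)\,\PP(\mathcal E)+e^{-\omega(\Lambda)}$.
\end{lem}

\begin{proof}
If $\lim\eps>0$ this is the union bound. Let $\eps\to0$.

First we exclude large components. Given that there is a component of order more than $M$, a fixed set of $a=\lceil n/M\rceil$ vertices meets one with probability at least $1/2$. For the chain started from this set, \eqref{clock} then gives $a+Y(M)>M$. Since $\eps=o(M/n)$ and $M=o(n)$, we have $\EE Y(M)\le M-M^2/(3n)$. Also $a=o(M^2/n)$. Chernoff's bound gives probability $e^{-\Omega(M^3/n^2)}=e^{-\omega(\Lambda)}$.

Next, for $1\le k\le1/\eps$ and $v>0$,
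\begin{equation}\label{thin}
\PP(n_k>0,\ b_k\le v)=O(1/k)\,e^{-\Omega(k^2/v)} .
\end{equation}
Here we follow \cite[Lemma 6.2]{NP}. We may assume $v>k$. The chain reaches layer $\lceil k/2\rceil$ with probability $O(1/k)$, so we may also assume that $k^2/v$ is large. On the event in \eqref{thin}, at least $k/4$ layers with index in $[k/2,k]$ have size at most $4v/k$. By Lemma~\ref{surv} there is a $j=O(v/k)$ such that from any such layer the chain survives $j$ more steps with probability at most $1/2$. Choosing these layers greedily, at least $j$ apart, we find $k/(4j)-1$ or more successive trials which must all succeed. This proves \eqref{thin}.

Let $r$ be a power of 2 in $(1/(2\eps),1/\eps]$, and put $v_k=k^3/(r\Lambda^2)$. Suppose that a vertex $u$ of eccentricity at least $r$ has $|B(u,r)|<v_r$. Since $v_1<1$, there is a $k=r/2^i\ge1$ with $i\ge1$ such that $|B(u,k)|\ge v_k$ and $|B(u,2k)|<8v_k$. Every $w\in B(u,k)$ then has eccentricity at least $k$ and $|B(w,k)|\le8v_k$. By \eqref{thin} and Markov's inequality, the probability that such a $u$ exists is at most
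$$
\sum_{k}O\Big(\frac n{kv_k}\Big)e^{-\Omega(k^2/v_k)}\le O(\Lambda^3)\sum_{i\ge1}16^ie^{-\Omega(2^i\Lambda^2)}=e^{-\omega(\Lambda)} .
$$
Outside the two exceptional events, a graph of diameter at least $d$ has at least $v_r\ge1/(2\eps\Lambda)^2$ vertices with the property defining $\mathcal E$, namely those within distance $r$ of an end of a longest geodesic. Apply Markov's inequality once more.
\end{proof}

\section{Proof of the upper bound for Theorem \ref{tail}}

We distinguish three cases.

\smallskip
\quad -- Case 1: $c\to0$ or $c\to\infty$.

\quad -- Case 2: $0<\lim c<\infty$ and $\delta=o(\eps^2)$.

\quad -- Case 3: $0<\lim c<\infty$ and $\delta\asymp\eps^2$.

\smallskip\noindent
In each case $\eta>0$ is a small constant which tends to 0 after $n\to\infty$.

\medskip
{\bf Case 1.}\quad We compare with \eqref{extreme}. Note that $\log n=o(d|\log c|)$. If $c\to0$, it suffices that the expected number of paths of length $d$ is at most $nc^d$.

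Let $c\to\infty$ and $\lim\delta>0$. A geodesic is an induced path, and the neighbors on it of any other vertex lie among three consecutive vertices. So the expected number of geodesics of length $d$ is at most
$$
nc^dq^{\binom d2}\big((1+c)q^{d-2}\big)^{n-d-1}=e^{-(1+o(1))cn(\delta-\delta^2/2)} .
$$

Let $c\to\infty$ and $\delta\to0$. Call an $m$-set \emph{poor} if it induces at most two components and, together with its neighbors, has at most $\min(2\sqrt c\,m,2\eta n)$ elements. Choose the set, a spanning forest with two roots, and the outside neighbors. The expected number of poor $m$-sets is then at most
$$
\binom nmm^{m-1}p^{m-2}\sum_{j\le2\sqrt c\,m}\frac{(cm)^j}{j!}\,q^{(1-2\eta)nm}\le n^2e^{-(1-3\eta)cm}.
$$
So a poor set of size at least $(1-\eta)d$ exists with probability at most $e^{-(1-5\eta)cd}$. Two disjoint sets of size at least $\eta n$ with no edge between them exist with probability at most $3^nq^{\eta^2n^2}=e^{-\omega(cd)}$. We show that one of these two events occurs if there are vertices $u,v$ at distance $d$.

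If their component has at most $\eta n$ vertices, it is poor. Otherwise let $k$ be maximal with $|B(u,k+1)|\le\min(\sqrt c\,|B(u,k)|,\eta n)$, taking $k=-1$ and $B(u,-1)=\emptyset$ if there is no such radius. Define $l$ in the same way for $v$. With $j=\lceil2\log n/\log c\rceil=o(d)$, the balls $B(u,k+1+j)$ and $B(v,l+1+j)$ both have more than $\eta n$ vertices. If they meet or are adjacent, then $d\le k+l+2j+3$. In that case the poor set $B(u,k)\cup B(v,l)$ contains $d-o(d)$ vertices of a geodesic from $u$ to $v$.

\medskip
{\bf Case 2.}\quad Here $1-c_*\asymp\log(1/c_*)\asymp\eps$. Taking $\sigma=\delta/(1-c_*)=o(\eps)$ and using \eqref{K}, we get $I\le(1+o(1))\delta\log(1/c_*)$. By Lemma~\ref{one} and \eqref{scales} it is enough to prove
\begin{equation}\label{goal}
\PP(\mathcal E)\le\eps\,c_*^{(1-o(1))d}.
\end{equation}
For $c<1$ this follows from Lemma~\ref{surv}. Let $c>1$, and put
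$$
\rho=1-c_*/c\asymp\eps,\qquad V=\eta\rho n\le M,\qquad L=2M/h,\qquad\theta=c_*^{1-C\eta},
$$
where $C$ is a large constant independent of $\eta$. Then $\rho=1-e^{-c\rho}$, $\eps L\to\infty$ and $\eps L=O(\Lambda\log\Lambda)$. We follow the chain through three periods.

\emph{The beginning.} Let $\mathcal A_k=\{n_h>0,\ n_k>0,\ b_k\le V\}$. We claim that
\begin{equation}\label{begin}
\PP(\mathcal A_k)\le\eps\Lambda^{O_\eta(1)}\theta^k\qquad(k\ge0).
\end{equation}
There is a $c'=c-O(\eta\eps)\in(1,c)$ such that $(n-b_i-1)(1-q^{n_i})\ge c'n_i$ whenever $b_i\le V$. Let $f(x)=e^{c'(x-1)}$, and let $f_i$ be its $i$th iterate. On $\{b_i\le V\}$, for $0<x<1$,
$$
\EE\big(n_{i+1}x^{n_{i+1}-1}\mid n_0,\dots,n_i\big)\le cn_if(x)^{n_i}=\frac c{c'}f'(x)\,n_if(x)^{n_i-1}.
$$
Iterate this, and integrate over $0<x<1-1/L$. We obtain
\begin{equation}\label{pgf}
\PP(1\le n_i\le L,\ b_i\le V)\le4(c/c')^i\big(f_i(1-1/L)-f_i(0)\big).
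\end{equation}
Both orbits converge monotonically to the fixed point $\xi=c'_*/c'$, where $c'_*$ denotes $(c')_*$. Since $f''$ is bounded below, $|f(x)-x|=\Omega(|x-\xi|(1-x))$ on $[0,1]$. So above $\xi+\eta\eps$ each step multiplies $1-x$ by $1+\Omega(\eta\eps)$, and below $\xi$ each step reduces the gap $y=\xi-x$ by $\Omega(y^2)$. Hence both orbits are within $\eta\eps$ of $\xi$ after $i_0=O_\eta(h\log\Lambda)$ steps. In that interval $f'=c_*+O(\eta\eps)$, by \eqref{dual}. Thus \eqref{pgf} is at most $\eps\Lambda^{O_\eta(1)}\theta^i$ for $i\ge i_0$.

Let $k>i_0+h$. On $\mathcal A_k$ the event in \eqref{pgf} holds for at least half of the indices $k-h<i\le k$, and averaging gives \eqref{begin}. For smaller $k$ use $\PP(n_h>0)=O(\eps)$.

\emph{The middle.} We have $1-e^{-cx}-x=\Omega(x(\rho-x))$ on $[0,\rho]$. So for some $a=a(\eta)>0$,
$$
\EE Y(m)\ge m+2a\eps^2n\qquad\text{for }V\le m\le(1-\eta)\rho n .
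$$
Let $\mathcal B$ be the event that $Y(m)<m+a\eps^2n$ for some such $m$. The process $q^{-m}(n-1-Y(m))$ is a martingale. At $m=\lfloor\rho n\rfloor$ it is a sum of $n-1$ independent bounded variables, each of variance $O(\eps)$. Bernstein's inequality, in Doob's maximal form, gives $\PP(\mathcal B)\le e^{-\Omega_\eta(\Lambda)}$.

Let $\mathcal C$ be the event that $b_i>V$ for some $i$. Then $\PP(\mathcal C)\le\PP(n_h>0)+\EE b_h/V=O(\eps)$. The event $\mathcal B$ is increasing in the $\zeta_v$ and $\mathcal C$ is decreasing. By Harris's inequality,
\begin{equation}\label{bad}
\PP(\mathcal B\cap\mathcal C)\le\PP(\mathcal B)\PP(\mathcal C)\le\eps e^{-\Omega_\eta(\Lambda)}=\eps e^{-\omega(\eps d)}.
\end{equation}

\emph{The end.} Suppose that $\mathcal E$ holds and $\mathcal B\cap\mathcal C$ does not. Let $k\le d'$ be the largest multiple of $h$ with $b_k\le V$. There are $O(\Lambda)$ possible values of $k$, and $\mathcal A_k$ holds. Each step with $V<b_i\le(1-\eta)\rho n$ adds at least $a\eps^2n$ vertices. So, with $k'=k+C_\eta h$ for a suitable integer $C_\eta$, either $d'\le k'+2h$ or $b_{k'}>(1-\eta)\rho n$.

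In the first alternative \eqref{begin} already gives the bound $\eps\Lambda^{O_\eta(1)}\theta^d$. In the second, stop at the first $i\in[k',k'+h]$ with $n_i\le L$. It exists because the component has at most $M$ vertices. At that time $\beta(n-b_i)\le c_*+c\eta\rho\le\theta$. By Lemma~\ref{surv} the conditional probability of reaching layer $d'$ is $O(L\eps\theta^{d'-i})\le\Lambda^{O_\eta(1)}\theta^{d-k}$. Multiplying by \eqref{begin} we get $\eps\Lambda^{O_\eta(1)}\theta^d$ again. Sum over $k$ and add \eqref{bad} to obtain \eqref{goal}.

\medskip
{\bf Case 3.}\quad Now $nI\asymp\Lambda$, and the snake is large enough to change the rest of the graph. We cut the layers into segments and apply Lemma~\ref{shift} to each. Light segments are moved into a subcritical graph. Heavy segments are moved to the end of the exploration, where their contribution cancels.

\emph{Segments.} Put
$$
\ell=\lceil\Lambda^{1/2}/\eps\rceil,\qquad L=\lceil\Lambda^{1/4}/\eps\rceil,\qquad u=\lceil\eps^{-2}\rceil,\qquad R=\Lambda^{3/4}\log^3\Lambda=o(\Lambda).
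$$
Let $\tau_0=0$, and let $\tau_j$ be the first $i\ge\tau_{j-1}+\ell$ with $n_i\le L$. On $\mathcal E$ at most $M/L$ layers exceed $L$, so $\tau_j\le j\ell+M/L$. Hence $\tau_r\le d'$ for $r:=\lfloor(d'-M/L)/\ell\rfloor=O(\Lambda^{1/2})$.

For $1\le j\le r$, \emph{segment} $j$ consists of the layers $\tau_{j-1}\le i<\tau_j$. Let $m_j$ be its number of vertices, let $\tilde m_j=u\lfloor m_j/u\rfloor$, and let $\mathbf n^j=(n_{\tau_{j-1}},\dots,n_{\tau_j})$. The \emph{type} of the sequence $\mathbf n=(n_0,\dots,n_{\tau_r})$ is $(\tilde m_1,\dots,\tilde m_r)$. There are at most $(1+M/u)^r=e^{O(R)}$ types. We fix one, and consider only sequences compatible with $\mathcal E$.

Call segment $j$ \emph{light} if $j>1$ and $\tilde m_j\le\Lambda^{3/4}u$, and \emph{heavy} otherwise. There are $O(\Lambda^{1/4}\log\Lambda)$ heavy segments, so the number $r'$ of light ones satisfies
\begin{equation}\label{len}
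0\le d-r'\ell=O(\eps^{-1}\Lambda^{3/4}\log\Lambda).
\end{equation}
Let $S$ and $\tilde S$ be the sums of $m_j$ and of $\tilde m_j$ over the light segments. Put $\sigma=\max(d,\tilde S)/n\in[\delta,1]$. This depends only on the type. From $S\ge r'\ell$ and $0\le S-\tilde S\le ru$ we get
\begin{equation}\label{mass}
|S-\sigma n|=O(\eps^{-2}\Lambda^{3/4}\log\Lambda).
\end{equation}

\emph{New orders.} Let $t=\max(1-\delta/\sigma,t_0)$, where $t_0=e^{-A\eps}$ and $A=A(\eta)$ is a large constant on which the error terms may depend. Define
$$
N_j=\lfloor t/\beta\rfloor\quad(j\text{ light}),\qquad
N_j=n+L-\tilde S-\sum_{i<j,\ i\text{ heavy}}\tilde m_i\quad(j\text{ heavy}).
$$
These numbers depend only on the type, and $N_j\ge m_j+L$. Apply Lemma~\ref{shift} to $\mathbf n^j$ twice: with the true order $n-m_1-\dots-m_{j-1}$, and with $N_j$. Every integer $i$ for which $\beta i$ occurs in these formulas either lies in $(n-M,n+L]$ or satisfies $\beta i=t+O(\eps\Lambda^{-1/4})$. For all of them
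\begin{equation}\label{size}
|\log(\beta i)|=O(\eps\log\Lambda),\qquad g(\beta i)=O(\eps^2\log^2\Lambda).
\end{equation}
(If $\eps\to0$ then $|\beta i-1|=O(M/n)=o(1)$. Otherwise both sides on the left are $O(\log n)$.) So the two boundary sums in Lemma~\ref{shift} contribute $O(rL\eps\log\Lambda)=O(R)$ altogether. With $m=\sum m_j$ we obtain
\begin{equation}\label{ratio}
\PP_n(\mathbf n)=\exp\Big(-\Gamma(n,m)+\sum_j\Gamma(N_j,m_j)+O(R)\Big)\prod_j\PP_{N_j}(\mathbf n^j).
\end{equation}

Since $g'=O(\eps)$ near $t$, a light segment has $\Gamma(N_j,m_j)=m_j\big(g(t)+O(\eps^2\Lambda^{-1/4})\big)$. These terms add up to $Sg(t)+O(R)$.

For heavy $j$, the number $N_j$ is within $L+ru$ of $n-S-\sum_{i<j,\ i\text{ heavy}}m_i$. Replacing $N_j$ by the latter changes $\Gamma(N_j,m_j)$ by $O(\Lambda^{1/2}\log^2\Lambda)$, by \eqref{size}. After this replacement the ranges of summation are consecutive. So the heavy terms add up to $\Gamma(n-S,m-S)+O(R)=\Gamma(n,m)-\Gamma(n,S)+O(R)$. By \eqref{mass} and \eqref{size}, the exponent in \eqref{ratio} is therefore
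$$
-\Gamma(n,S)+Sg(t)+O(R)=-n\int_0^\sigma g\big(c(1-x)\big)dx+n\sigma g(t)+O(R).
$$

\emph{Summation.} Sum the product in \eqref{ratio} over $\mathbf n^r$, then over $\mathbf n^{r-1}$, and so on. Each $\mathbf n^j$ ends at a stopping time. So each sum is at most the $\PP_{N_j}$-probability of surviving $\ell$ steps from the given first layer. By Lemma~\ref{surv} this is $O(L\eps t^\ell)=O(\Lambda^{1/4}t^\ell)$ for a light segment and $O(\eps)$ for $j=1$. For the other segments we bound it by 1. Using \eqref{len}, the sequences of our type have total probability at most
$$
\eps\exp\Big(-n\Big[\int_0^\sigma g\big(c(1-x)\big)dx-\sigma g(t)-\delta\log t\Big]+O(R)\Big).
$$
If $t=1-\delta/\sigma$, the bracket equals $J(\sigma)\ge I$. Otherwise $t=t_0$ and $\sigma<\delta/(1-t_0)$, so
$$
-\sigma g(t)-\delta\log t\ge\delta\Big(1+\frac{t_0\log t_0}{1-t_0}\Big).
$$
If $\eps\to0$, the right side is asymptotic to $A\eps\delta/2$, which exceeds $I$ for large $A$ by \eqref{order}. If $\lim\eps>0$, then for large $A$ it is at least $(1-\eta)\delta\ge(1-\eta)K(\sigma,\delta)$. In all cases the bracket is at least $(1-\eta)I$. Summing over the types gives $\PP(\mathcal E)\le\eps e^{-(1-\eta)nI+O(R)}$. Lemma~\ref{one} and \eqref{lower} complete the proof of Theorem~\ref{tail}. \qed

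\section{Proof of Theorem \ref{struct}}

{\bf Part (a).}\quad Let $F(\sigma)=\sigma\big(1-(c(1-\sigma))_*\big)$. By \eqref{der}, $\partial_\sigma J$ has the sign of $F(\sigma)-\delta$. On $[\max(0,1-1/c),1]$ we have $F=\sigma(1-c+c\sigma)$, which increases from 0 to 1. Let $\sigma_+$ be the root of $F=\delta$ in this interval. For $c\le1$ it is the unique minimizer, and we put $\delta_c=0$.

Let $c>1$. On $[0,1-1/c]$ the second factor of $F$ is concave and strictly decreasing, by \eqref{dual}. So $F$ is strictly concave there, and it vanishes at both ends. Let $\bar\delta$ be its maximum. For $\delta\ge\bar\delta$ the only local minimum of $J$ is $\sigma_+$. For $\delta<\bar\delta$ there is exactly one more, the smallest root $\sigma_-$ of $F=\delta$. By \eqref{der},
$$
\frac{d}{d\delta}J(\sigma_\pm)=-\log t_\pm,\qquad t_\pm:=1-\delta/\sigma_\pm=\big(c(1-\sigma_\pm)\big)_* .
$$
Since $t_-<t_+$, the difference $J(\sigma_-)-J(\sigma_+)$ is strictly increasing in $\delta$. As $\delta\to0$ it tends to $-\int_0^{1-1/c}g(c(1-x))dx<0$. At $\bar\delta$ it is positive, because $J$ then decreases strictly on $[\delta,\sigma_+]$. So it has a unique zero $\delta_c\in(0,\bar\delta)$. The minimizer is $\sigma_-$ below $\delta_c$ and $\sigma_+$ above it. Both roots increase with $\delta$, so $t_-$ increases and $t_+$ decreases. This proves all the statements of (a).

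\medskip
{\bf Part (b).}\quad Let $T$ be the breadth-first tree of a graph $G$ from a vertex $v$, where the parent of a vertex is its smallest neighbor in the previous layer. The graphs with a given rooted tree $T$ are obtained by adding to $T$ an arbitrary subset of a set $Q(T)$ of pairs (cf.~Spencer~\cite{Sp}). The set $Q(T)$ consists of the pairs outside $V(T)$, the pairs inside a layer, and the pairs joining a vertex to a vertex of the previous layer which is larger than its parent. Put $d_1=d-\lceil n^{4/5}\rceil$.

\begin{lem}\label{cut}
Let $d\asymp n$, and let $T$ have height at least $d$. There is a set $Q_0(T)\subset Q(T)$ of $O(n^{7/4})$ pairs with the following property. If $G$ has breadth-first tree $T$ and at most $n^{4/5}$ edges in $Q_0(T)$, then by changing $O(n^{4/5})$ pairs we can create a tree component containing a path of length $d_1$.
\end{lem}

\begin{proof}
Form $r=\lfloor(d-n^{3/4})/\ell\rfloor$ segments as in Case 3, now with $\ell=\lceil n^{1/2}\rceil$ and $L=n^{1/4}$. Let $U$ be the union of the segments with at most $n^{3/4}$ vertices. There are at least $r-n^{1/4}$ of them. Let $Z$ be the union of the layers $\tau_0,\dots,\tau_r$, so $|Z|=O(n^{3/4})$. Let $Q_0(T)$ consist of the pairs of $Q(T)$ meeting $U$. Such a pair meets $Z$ or lies in one segment of $U$, so there are $O(n^{7/4})$ of them.

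Delete the edges in $Q_0(T)$, and the edges from the vertices of $Z$ to their parents. Now no edge leaves any segment of $U$, and $U$ spans a forest with at most $|Z|$ components. Each segment of $U$ contains a path with $\ell$ vertices. Join these paths end to end, and attach every other component of the forest by one edge. The path obtained has $d-O(n^{3/4})$ vertices.
\end{proof}

In $G(n,p)$, given $T$, the number of edges in $Q_0(T)$ is binomial with mean $O(n^{3/4})$. It exceeds $n^{4/5}$ with probability at most $e^{-n^{4/5}}$. Summing over $v$, we see that Lemma~\ref{cut} applies to $G^*$ with probability at least $1-ne^{-n^{4/5}}$.

Let ${\rm dist}(G,G')$ be the least number of pairs to be changed in $G$ to make it isomorphic to $G'$. Fix $\eta>0$, and let $\mathcal F=\mathcal F_n$ be any family with $\PP(G^*\in\mathcal F)\ge\eta$. Apply Lemma~\ref{cut} to the members of $\mathcal F$ where possible, and let $\mathcal F'$ consist of all isomorphic copies of the results. This map is at most $e^{o(n)}$-to-one, and it changes the probability of a graph by a factor $e^{o(n)}$. So \eqref{lower} gives $\PP(G(n,p)\in\mathcal F')\ge e^{-nI-o(n)}$.

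On the other hand, take a union bound over the tree component and its path. By \eqref{trees} and \eqref{comp},
$$
\PP(G(n,p)\in\mathcal F')\le e^{o(n)}\sum_{d_1<S\le n}e^{-nJ(\max(\delta,S/n))}\,\PP\big(H(S,d_1)\in\mathcal F'\big).
$$
The minimizer of $J$ is unique. Hence $\PP(H(S,d_1)\in\mathcal F')\ge e^{-o(n)}$ for some $S=\sigma n+o(n)$.

Let $\Delta={\rm dist}(H(S,d_1),\mathcal F')$. Expose the independent choices in Example 1 one at a time. The resulting martingale has increments at most 2, and its total conditional variance is $O(S+n^2p)=O(n)$. Freedman's inequality~\cite{Fr} gives $\PP(|\Delta-\EE\Delta|\ge xn)\le2e^{-\Omega(x^2n)}$ for $0<x<1$. As $\PP(\Delta=0)\ge e^{-o(n)}$, it follows that $\EE\Delta=o(n)$.

The graphs $H(S,d_1)$ and $H:=H(\lceil\sigma n\rceil,d)$ can be coupled, choice by choice, so that they differ in $o(n)$ edges in expectation. Thus $\PP({\rm dist}(H,\mathcal F)\le\eta n)\to1$. The sequence $\mathcal F_n$ was arbitrary, so for large $n$
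$$
\PP(G^*\in\mathcal F)\le\PP\big({\rm dist}(H,\mathcal F)\le\eta n\big)+\eta\qquad\text{for all }\mathcal F .
$$
By Strassen's theorem~\cite{St}, this condition is equivalent to the existence of a coupling with $\PP({\rm dist}(G^*,H)>\eta n)\le\eta$. Let $\eta\to0$ slowly. \qed

\section{Upper bound for Theorem \ref{count}}

We count pairs $(G,v)$, where $G$ is connected with $n+k$ edges and $v$ has eccentricity at least $d$. Such a pair is given by a rooted spanning tree $T$ and $k+1$ elements of $Q(T)$. The trees with $|Q(T)|\le n^2/\log n$ give at most
$$
n^{n-1}\Big(\frac{en^2}{k\log n}\Big)^{k+1}=n^{n+k}e^{-\omega(n)}
$$
pairs, which is negligible. For any other $T$, a random $(k+1)$-subset of $Q(T)$ has $O(n^{3/4}\log n)$ elements in $Q_0(T)$ on average. So Lemma~\ref{cut} applies to at least half of the corresponding graphs.

After the lemma is applied there are $O(n^{4/5})$ components. Add edges to merge all of them except the long tree. The whole map is at most $e^{o(n)}$-to-one. Its result is a tree on some $S$ vertices containing a path of length $d_1$, together with a connected graph on $b=n-S$ vertices with $b+k'$ edges, where $k'=k+O(n^{4/5})$.

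Take $t$ from \eqref{saddle}. By \eqref{trees} and the inequality $S^j/j!\le e^{tS}t^{-j}$, there are at most $S!\,(e^t/t)^St^de^{o(n)}$ choices of the tree on a given set. There are at most $b!\,\Psi_t(b,k,0)e^{o(n)}$ choices of the other component. For $b\ge\eta n$ this follows from \eqref{bcm}. For $b<\eta n$, with $\eta$ a small enough constant, it follows from
$$
\binom{\binom b2}{b+k'}\le b!\,e^{2b}\Big(\frac{e\eta^2n^2}{2k'}\Big)^{k'} .
$$
Multiply by $\binom nS$ and sum over $S$ and $k'$. We get $n!\,\Psi_t(n,k,d)e^{o(n)}$, which matches \eqref{lower2}. \qed

\section{Phase transition in denser graphs}

When $c\to\infty$ the transition of Theorem~\ref{struct} persists, but it moves to $n-d=o(n)$, where the leading term in Theorem~\ref{tail} does not detect it. A direct count places it at $n-d\sim2\beta^{-1}\log c$. The two phases correspond to the two shapes in \cite{FK}. They compete as in the mean-field random-cluster model with a large cluster weight~\cite{BGJ}.

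\begin{thm}
Let $p\le1/2$, $c\to\infty$, $s=n-d-1$ and $\beta s/\log c\to x\in(0,\infty)$. Condition $G=G(n,p)$ on having diameter at least $d$. With probability tending to $1$ the following holds for every geodesic $P$ of length $d$. If $x<2$, then $G-P$ has $s-o(s)$ isolated vertices. If $x>2$, then it has a component of order $s-o(s)$.
\end{thm}

\begin{proof}
We have $s\to\infty$ and $s=o(n)$. Put $w=p/q$, so $\beta\le w\le\min(1,2\beta)$ and $1+w=e^\beta$. A graph with $m$ edges has probability $q^{\binom n2}w^m$. Let $\Pi=n_{(d+1)}w^dq^{\binom n2}$.

Consider the paths $v_0,\dots,v_d$ with $s$ leaves attached to $v_2,\dots,v_{d-2}$. Consider also the graphs having a path of length $d$ as a component. These two classes give
\begin{equation}\label{denselow}
\PP(\diam G\ge d)\ge\tfrac12\Pi\max\big\{((d-3)w)^s,\ e^{\beta\binom s2}\big\}=\Pi\,c^{\,s(\max(1,x/2)+o(1))}.
\end{equation}

Now fix $P$ and a component $C$ of $G-P$, and consider the nonempty sets of edges between them which keep $P$ a geodesic. The vertices of $C$ with a neighbor on $P$ can be chosen in at most $2^{|C|}$ ways. List them along a walk around a spanning tree, so that the distances in $C$ between consecutive ones add up to at most $2|C|$. The first neighbor on $P$ of the first listed vertex has at most $n$ positions. If two consecutive vertices are at distance $j$, their first neighbors are at most $j+2$ apart, which leaves at most $2j+5\le7^j$ choices. Each vertex has at most 4 choices for its further neighbors on $P$. Including the empty set, the total weight is at most $1+nw\,e^{O(|C|)}\le c\,e^{O(|C|)}$.

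Suppose that $G-P$ has $k$ components, the largest of order $b$. The possible spanning forests have total weight at most $2^s(sw)^{s-k}\le c^{o(s)}$. The further edges inside the components contribute a factor at most $e^{\beta b(s-k)/2}$. So the expected number of geodesics with given $k$ and $b$ is at most
$$
\Pi\,c^{\,s(y+o(1))},\qquad y=\frac ks+\Big(1-\frac ks\Big)\frac{xb}{2s}.
$$
There are at most $s^2$ pairs $(k,b)$. If $x<2$, those with $k\le(1-\eta)s$ are negligible compared with \eqref{denselow}. If $x>2$, so are those with $b\le(1-\eta)s$. Finally, a graph with $s$ vertices and $k$ components has at least $2k-s$ isolated vertices.
\end{proof}

Theorem~\ref{tail} does not cover deviations with $d=O(D)$. It also remains open to determine the subexponential factors in Theorems~\ref{tail} and~\ref{count}, which would decide between the two phases at $\delta=\delta_c$.

\begin{thebibliography}{99}

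\bibitem{ABG} L. Addario-Berry, N. Broutin and C. Goldschmidt, The continuum limit of critical random graphs, \emph{Probab. Theory Related Fields} {\bf 152} (2012), 367--406.

\bibitem{BCM} E. A. Bender, E. R. Canfield and B. D. McKay, The asymptotic number of labeled connected graphs with a given number of vertices and edges, \emph{Random Structures Algorithms} {\bf 1} (1990), 127--169.

\bibitem{B} B. Bollob\'as, The diameter of random graphs, \emph{Trans. Amer. Math. Soc.} {\bf 267} (1981), 41--52.

\bibitem{BGJ} B. Bollob\'as, G. Grimmett and S. Janson, The random-cluster model on the complete graph, \emph{Probab. Theory Related Fields} {\bf 104} (1996), 283--317.

\bibitem{DKLP} J. Ding, J. H. Kim, E. Lubetzky and Y. Peres, Diameters in supercritical random graphs via first passage percolation, \emph{Combin. Probab. Comput.} {\bf 19} (2010), 729--751.

\bibitem{Fe} T. I. Fedoryaeva, Asymptotic approximation for the number of $n$-vertex graphs of given diameter, \emph{J. Appl. Ind. Math.} {\bf 11} (2017), 204--214.

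\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} {\bf 3} (1975), 100--118.

\bibitem{FK} Z. F\"uredi and Y. Kim, The number of graphs of given diameter, arXiv:1204.4580 (2012).

\bibitem{HM} A. K. Hartmann and M. M\'ezard, Distribution of diameters for Erd\H os--R\'enyi random graphs, \emph{Phys. Rev. E} {\bf 97} (2018), 032128.

\bibitem{L} T. \L uczak, Random trees and random graphs, \emph{Random Structures Algorithms} {\bf 13} (1998), 485--500.

\bibitem{MM} A. Meir and J. W. Moon, The distance between points in random trees, \emph{J. Combin. Theory} {\bf 8} (1970), 99--103.

\bibitem{NP} A. Nachmias and Y. Peres, Critical random graphs: diameter and mixing time, \emph{Ann. Probab.} {\bf 36} (2008), 1267--1286.

\bibitem{RW} O. Riordan and N. Wormald, The diameter of sparse random graphs, \emph{Combin. Probab. Comput.} {\bf 19} (2010), 835--926.

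\bibitem{Se} T. Sellke, On the asymptotic distribution of the size of a stochastic epidemic, \emph{J. Appl. Probab.} {\bf 20} (1983), 390--394.

\bibitem{Sp} J. Spencer, Enumerating graphs and Brownian motion, \emph{Comm. Pure Appl. Math.} {\bf 50} (1997), 291--294.

\bibitem{St} V. Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} {\bf 36} (1965), 423--439.

\bibitem{T} I. Tomescu, An asymptotic formula for the number of graphs having small diameter, \emph{Discrete Math.} {\bf 156} (1996), 219--228.

\end{thebibliography}
\end{document}
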